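\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sub}{\subseteq}
\begin{document}
\begin{center}
{\Large\bf An elementary proof that expansiveness\\[1mm]
passes to quotients of totally disconnected,\\[2mm]
locally compact groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
A theorem of Gl\"ockner and Raja says that an automorphism~$\alpha$ of a
totally disconnected, locally compact group~$G$ is expansive precisely when
it is expansive on~$N$ and on~$G/N$, where $N$ is any given closed normal
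subgroup with $\alpha(N)=N$. We prove this in about a page, by an induction
on coset representatives. The only result quoted in the proof is van
Dantzig's theorem on the existence of small compact open subgroups.
The argument does not require the subgroup to be normal, and its main step
applies to all automorphisms, expansive or not.
\end{abstract}
{\footnotesize {\em Classification}: 22D05 (primary);
22D45, 37B05, 37B10 (secondary)}

\section*{Introduction and statement of results}
Let $G$ be a totally disconnected, locally compact group.
An automorphism~$\alpha$ of~$G$ is \emph{expansive} if some identity
neighbourhood~$U$ contains no full $\alpha$-orbit other than~$\{1\}$, that
is, if $\bigcap_{k\in\Z}\alpha^k(U)=\{1\}$.
Suppose that $H\sub G$ is a closed subgroup which is \emph{$\alpha$-stable},
meaning that $\alpha(H)=H$. Then $\bar\alpha(xH):=\alpha(x)H$ defines a
homeomorphism of the coset space~$G/H$. As in~\cite{Sha}, we
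call~$\bar\alpha$ expansive if $\bigcap_{k\in\Z}\bar\alpha^k(P)=\{H\}$ for
some neighbourhood~$P$ of the trivial coset. For normal~$H$, this is the
usual notion for the automorphism~$\bar\alpha$ of the group~$G/H$.\\[4mm]
The purpose of this note is a short proof of the following result. The case
of a normal subgroup~$H$ is the main theorem of Gl\"ockner and Raja
\cite[Theorem~A]{GaR}.\\[4mm]
{\bf Theorem A.}
\emph{For an automorphism~$\alpha$ of a totally disconnected, locally compact
group~$G$ and a closed $\alpha$-stable subgroup $H\sub G$, the following are
equivalent:}
\begin{itemize}
\item[(a)] \emph{$\alpha$ is expansive;}
\item[(b)] \emph{$\alpha|_H\colon H\to H$ and
$\bar\alpha\colon G/H\to G/H$ are expansive.}
\end{itemize}
The difficulty lies in deducing from~(a) that $\bar\alpha$ is expansive.
For compact~$G$ and normal~$H$, this was shown by Willis~\cite{Wi2}.
The proof in~\cite{GaR} uses the Levi factor and tidy subgroups to make
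$G/H$ compact, and then writes $\bar\alpha$ as a projective limit of
expansive automorphisms. The projective system is shown to terminate by
means of a bound on the number of non-discrete factors in a stable subnormal
series. That bound is obtained by giving the contraction groups
of~$\alpha$ and~$\alpha^{-1}$ finer, locally compact topologies and applying
results from \cite{BaW} and~\cite{GaW}.
Shah~\cite{Sha} extended the theorem to arbitrary locally compact groups,
for subgroups~$H$ which are compact or normal; her proof in the normal case
invokes the theorem of Gl\"ockner and Raja.
We are not aware of an earlier treatment of subgroups which are neither
compact nor normal. One can also derive Theorem~A from a recent shadowing
theorem of Peng~\cite{Pen}, which in turn rests on tidy subgroup theory
(see Remark~\ref{shadow}).\\[4mm]
None of these tools is needed here. We show directly that an orbit in~$G/H$
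which stays close enough to the trivial coset is the image of an orbit in~$G$
which stays close to~$1$.\\[4mm]
{\bf Theorem B.}
\emph{Let $\alpha$ be any automorphism of a totally disconnected, locally
compact group~$G$, let $H\sub G$ be a closed $\alpha$-stable subgroup and
$V\sub G$ a compact open subgroup. Then there exists $m\in\N$ such that
$W:=V\cap\alpha(V)\cap\cdots\cap\alpha^m(V)$ satisfies}
\[
\bigcap_{k\in\Z}\alpha^k(WH)=V_0H,\qquad\mbox{\emph{where}}\quad
V_0:=\bigcap_{k\in\Z}\alpha^k(V).
\]
The difficult part of Theorem~A is the special case $V_0=\{1\}$.\\[4mm]
The number~$m$ marks the point where a descending chain of finite sets
becomes constant. This device is not new. It is the follower set argument
behind Kitchens' theorem that group shifts are of finite type~\cite{Kit},
and it also opens Willis' tidying procedure \cite[Lemma~1]{Wi1}.
The closest predecessor of our proof is due to Wibmer
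\cite[Proposition~2.1 and Lemma~3.5]{Wib}, who treats quotients of a
profinite group with a positively expansive endomorphism. He uses an open
normal subgroup to code the group as a shift over a finite group, proves that
the subgroup to be factored out is of finite type, and realizes it as the
kernel of a block map. Such a coding is not available for non-compact groups.
Our contribution is the observation that the chain, formed for~$H$ alone,
allows coset representatives in~$G$ to be improved one step at a time, with
no coding and no normality assumption on~$V$ or~$H$.

\section{Preliminaries and basic facts}
Throughout, $\N=\{1,2,\ldots\}$, topological groups are Hausdorff, and
automorphisms are homeomorphisms.

\begin{numba}\label{dantzig}
(Van Dantzig's theorem; see \cite[Theorem~7.7]{HaR}).
In a totally disconnected, locally compact group, each identity neighbourhood
contains a compact open subgroup.
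\end{numba}

\begin{numba}\label{cosets}
Let $H\sub G$ be a closed $\alpha$-stable subgroup. The canonical map
$q\colon G\to G/H$ is continuous and open, and
$q\circ\alpha=\bar\alpha\circ q$. For $S\sub G$, the set $SH=q^{-1}(q(S))$
consists of those $x\in G$ whose coset $xH$ meets~$S$. Moreover,
$\alpha^k(SH)=\alpha^k(S)H$ for all $k\in\Z$.
\end{numba}

\section{Proof of Theorem B}\label{secB}
The compact open subgroups
\[
A_n:=\alpha(V)\cap\alpha^2(V)\cap\cdots\cap\alpha^n(V)\qquad(n\in\N)
\]
decrease with~$n$ and satisfy $\alpha(V\cap A_n)=A_{n+1}$.
As $A_1$ is compact and $V$ is open, $A_1V$ consists of finitely many left
cosets of~$V$. The sets $(H\cap A_n)V$ are unions of some of these cosets
and decrease with~$n$, so they are constant from some $m\in\N$ onwards.
In particular,
\begin{equation}\label{stable}
H\cap A_m\sub(H\cap A_n)V\qquad\mbox{for all $n\geq m$.}
\end{equation}
Put $W:=V\cap A_m$ and $X:=\bigcap_{k\in\Z}\alpha^k(WH)$, so that
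$\alpha(X)=X$. We show by induction that
\begin{equation}\label{claim}
X\sub A_nH\qquad\mbox{for all $n\geq m$.}
\end{equation}
For $n=m$, we have $X\sub WH\sub A_mH$. Now assume that $X\sub A_nH$ for some
$n\geq m$, and let $x\in X$. The coset $xH$ contains an element $a\in A_n$
and an element $w\in W$. Both lie in~$A_m$, whence $a^{-1}w\in H\cap A_m$.
By~(\ref{stable}), we can write $a^{-1}w=hv$ with $h\in H\cap A_n$ and
$v\in V$. Then
\[
ah=wv^{-1}
\]
belongs to $xH$ and to~$A_n$ (by the left-hand side), and also to~$V$ (by the
right-hand side). Thus $X\sub(V\cap A_n)H$. Applying~$\alpha$, we obtain
$X\sub A_{n+1}H$, which completes the induction.\\[3mm]
By~(\ref{claim}), we have $X=\alpha^{-n}(X)\sub\alpha^{-n}(A_{2n})H$ for
$n\geq m$. Hence, for each $x\in X$, the sets
\[
xH\cap\alpha^{-n}(A_{2n})\,=\,xH\cap\bigcap_{-n<k\leq n}\alpha^k(V)
\qquad(n\geq m)
\]
are non-empty. They decrease with~$n$, and they are compact because $H$ is
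closed. Their intersection $xH\cap V_0$ is therefore non-empty, and so
$X\sub V_0H$. The reverse inclusion holds because $V_0H$ is an
$\alpha$-stable subset of~$WH$.\Punkt

\section{Proof of Theorem A}
(a)$\Rightarrow$(b): By~\ref{dantzig}, there is a compact open subgroup
$V\sub G$ with $V_0=\{1\}$. The identity neighbourhood $V\cap H$ of~$H$ shows
that $\alpha|_H$ is expansive. Let $W$ be as in Theorem~B. Then $q(W)$ is an
open neighbourhood of the trivial coset and, by~\ref{cosets},
\[
q^{-1}\Big(\bigcap_{k\in\Z}\bar\alpha^k(q(W))\Big)
=\bigcap_{k\in\Z}\alpha^k(WH)=V_0H=H.
\]
So $\bar\alpha$ is expansive.\\[3mm]
(b)$\Rightarrow$(a): This is the usual argument (cf.\ \cite{GaR}
and~\cite{Wi2}). Choose a neighbourhood $P\sub G/H$ of the trivial coset
with $\bigcap_{k\in\Z}\bar\alpha^k(P)=\{H\}$, and an identity neighbourhood
$U\sub G$ with $\bigcap_{k\in\Z}\alpha^k(U\cap H)=\{1\}$. Suppose that the
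orbit of $x\in G$ lies in the identity neighbourhood $U\cap q^{-1}(P)$. Then
the orbit of $q(x)$ lies in~$P$, which forces $x\in H$. Hence the orbit
of~$x$ lies in $U\cap H$, and $x=1$.\Punkt

\begin{rem}\label{shadow}
For comparison, we describe the route through shadowing; it is not used
above. Applied to $\alpha|_H$, Theorem~3.2 and Lemma~2.2 of~\cite{Pen}
provide an identity neighbourhood $D\sub H$ with this property: if
$(h_k)_{k\in\Z}$ is a sequence in~$H$ with $\alpha(h_k)^{-1}h_{k+1}\in D$ for
all~$k$, then some $h\in H$ satisfies $\alpha^k(h)^{-1}h_k\in V$ for all~$k$.
Assume that $V_0=\{1\}$, and pick an open subgroup $W\sub V$ with
$H\cap\alpha(W)W\sub D$. If $\alpha^k(x)=h_kw_k$ with $h_k\in H$ and
$w_k\in W$ for all $k\in\Z$, then
$\alpha(h_k)^{-1}h_{k+1}=\alpha(w_k)w_{k+1}^{-1}\in D$. With $h$ as above,
the orbit of $h^{-1}x$ lies in~$V$, so that $x=h\in H$. Taking inverses, we
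find again that $\bigcap_{k\in\Z}\alpha^k(WH)=H$.

This deduction comes after three other steps: the tidy-above factorization
of a compact open subgroup, the proof of one-sided shadowing from it, and
the passage to two-sided shadowing. Section~\ref{secB} replaces all four, and
shares with them only the stabilization of a finite chain and an appeal to
compactness.
\end{rem}

\section{Example: periodic sequences}
The following example shows what the chain in Section~\ref{secB} measures.
It also shows that $m$ in Theorem~B cannot be chosen independently of~$H$,
even if $G$ is compact and abelian.\\[3mm]
Let $G:=F^\Z$ for a non-trivial finite abelian group~$F$, let $\alpha$ be the
right-shift, and put $V:=\{x\in G\colon x_0=1\}$. Then $V_0=\{1\}$ and
\[
A_n=\{x\in G\colon x_1=\cdots=x_n=1\}.
\]
If we identify $G/V$ with~$F$, then $(H\cap A_n)V$ corresponds to the set of
symbols which can precede a block of $n$ identity symbols in an element
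of~$H$. Up to the direction of reading, this is a follower set as
in~\cite{Kit} and~\cite{Wib}.\\[3mm]
Now let $H:=\{x\in G\colon\alpha^r(x)=x\}$, where $r\geq2$. Then
$(H\cap A_n)V$ equals~$G$ for $n<r$ and equals~$V$ for $n\geq r$, so the
chain becomes constant at $m=r$. For this value,
$WH=\{x\in G\colon x_0=x_r\}$, and the shifts of this set do intersect
in~$H$. No smaller value will do: if $m<r$, then each $x\in G$ agrees with an
element of~$H$ in the coordinates $0,\ldots,m$, and hence $WH=G$.

\end{document}
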